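\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Gdim}{Gdim}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[The Number of Generators of Injective Hulls]{On the Number of
Generators of Injective Hulls over Hereditary Rings and Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a finitely generated module over a right hereditary
ring contains a direct sum of $\kappa\geq\aleph_0$ non-zero submodules,
then its injective hull needs at least $2^{\kappa}$ generators. The
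same holds for the quasi-injective hull of a finitely generated
hereditary module, and the bound is best possible. A finer estimate
shows that, up to a semisimple artinian factor, the maximal right
quotient ring of a right hereditary ring needs as many generators as it
has elements. We also show that every hereditary module with countably
generated quasi-injective hull is a direct sum of noetherian modules,
which answers a question of Dinh, Guil Asensio and L\'opez-Permouth.
\end{abstract}

\maketitle

\section{Introduction.}

Let $R$ be a ring and $M$ a right $R$-module. A cardinal $\kappa$ is
\emph{attained} in $M$ if $M$ contains a direct sum of $\kappa$ non-zero
submodules, and the Goldie dimension $\Gdim(M)$ is the supremum of the
attained cardinals. By a theorem of Dauns and Fuchs \cite{DF}, this
supremum can fail to be attained only when it is weakly inaccessible. A
module is \emph{hereditary} if all its submodules are projective. Our
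subject is the relation, for hereditary rings and modules, between
Goldie dimension and the number of generators of an injective hull.

The usual way to draw consequences from an infinite direct sum inside an
injective module is through almost disjoint families of sets, as in
Osofsky's paper \cite{O}. In this way G\'omez Pardo and Guil Asensio
\cite{GG} showed that if a finitely generated non-singular module has
attained infinite Goldie dimension $\kappa$, then $\kappa^+$ is attained
in a quotient of its injective hull. From this, Dinh, Guil Asensio and
L\'opez-Permouth deduced the best bound that we know of
\cite[Theorem 8]{DGL}: if $P$ is a finitely generated hereditary module
whose quasi-injective hull $Q(P)$ is $\aleph$-generated, $\aleph$
infinite, then every cardinal $\kappa$ attained in a quotient of $P$
satisfies $\kappa<\aleph$. This settled a problem from \cite{Du,GDW}.
For a finitely generated module $M$ over a right hereditary ring, they
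obtained $\kappa<\aleph$ for $\kappa$ attained in $M$ provided that the
hull is $\aleph$-\emph{presented} and that either $M$ is non-singular or
$\cof(\aleph)=\omega$ \cite[Proposition 14 and Theorem 16]{DGL}.

In Section 2 we replace $\kappa<\aleph$ by
\[
2^{\kappa}\leq\aleph .
\]
We prove this both in the setting of \cite[Theorem 8]{DGL} and for every
finitely generated module $M$ with $\aleph$-generated injective hull
over a right hereditary ring. Nothing is assumed about relations,
singular submodules or cofinalities. In fact we bound more than the
Goldie dimension. Our main result, Theorem \ref{main}, says that the
endomorphism ring of the hull, modulo its radical, is the product of a
semisimple artinian ring and a ring with at most $\aleph$ elements. For
$M=R$ this determines the number of generators exactly, apart from a
semisimple artinian factor (Corollary \ref{maximal}). It also follows
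from our arguments that an injective module with fewer than
$2^{\aleph_0}$ generators over a right hereditary ring is a direct sum
of uniform modules. This was known for countably presented modules
\cite[Corollary 17]{DGL}.

The main difficulty is that injective hulls of submodules are not unique
inside a singular module, so that their sums are hard to control. We do
not use almost disjoint families. Instead we construct a single uniform
module $X$ and compute its multiplicity in a quotient of the hull. This
multiplicity is the dimension of a vector space, and we estimate it by
the argument of the Erd\H{o}s--Kaplansky theorem.

In Section 3 we remove the hypothesis that $P$ is finitely generated.
As a consequence, a hereditary module with countably generated
quasi-injective hull is a countable direct sum of noetherian modules.
This answers the question raised before \cite[Proposition 11]{DGL}.
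Section 4 contains examples. They show in particular that every pair of
infinite cardinals with $2^\kappa\leq\aleph$ comes from a commutative
hereditary ring.

Rings are associative with identity and modules are right modules. The
letter $\aleph$ always denotes an infinite cardinal, and
$\aleph$-generated means generated by at most $\aleph$ elements. We
write $\gen(M)$ for the least cardinality of a generating set of $M$. A
subfactor is a submodule of a quotient. Except in Example \ref{suslin}
we work in ZFC. Our general references are \cite{AF,W} for modules and
\cite{Je} for set theory.

\section{Main Results.}

From now on $P$ is a hereditary module, and we work in the category
$\sigma[P]$ of subfactors of direct sums of copies of $P$. Thus
\emph{all modules belong to $\sigma[P]$, and injective means injective
in $\sigma[P]$}, which is the same as $P$-injective
\cite[Sections 15--17]{W}. We write $\widehat M$ for the injective hull
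of $M$ in this category, and we put $M^*=\widehat M/M$. Then
$\widehat P=Q(P)$. If $P=R$ is a right hereditary ring, then $\sigma[P]$
contains all $R$-modules and $\widehat M$ is the usual hull $E(M)$.
Note that every finitely generated module is a quotient of a finitely
generated submodule of some $P^m$.

We first collect some standard facts.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item Every submodule of $P^m$ is hereditary. In a hereditary module,
the intersection of two finitely generated submodules is finitely
generated.
\item Every hereditary module is a direct sum of finitely generated
modules.
\item Every quotient of an injective module $E$ is injective. If $Y$ is
a subfactor of $E$, then $\widehat Y$ is a quotient of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction on $m$, a submodule of $P^m$ is isomorphic to a direct
sum of submodules of $P$. For the second statement, the sequence
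$0\to B\cap B'\to B\oplus B'\to B+B'\to0$ splits.

(2) By Kaplansky's theorem \cite[Theorem 26.1]{AF} we may consider only
countably generated modules. It is then enough to show that each element
$x$ of a hereditary module $Y$ lies in a finitely generated direct
summand. The dual basis lemma gives $f\in\End(Y)$ with $f(x)=x$ and with
$f(Y)$ inside a finitely generated submodule $B$. As $(1-f)(Y)$ is
projective, $\Ker(1-f)$ is a direct summand of $Y$. It contains $x$, and
it is finitely generated because it lies in $B$.

(3) A map from a submodule of $P$ to $E/L$ lifts to $E$ and then extends
to $P$. So $E/L$ is injective. If $Y\subseteq E/L$, then $\widehat Y$ is
a direct summand of $E/L$.
\end{proof}

We need a substitute for direct sums that behaves well with respect to
filtrations. It is modelled on the right-separated sequences of general
topology. Fix a family $(Q_i)_{i\in I}$ of non-zero injective modules.
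We say that $A\subseteq I$ \emph{occurs} in a module $Y$ if there are a
well-ordering $\prec$ of $A$, elements $x_i\in Y$ and maps
$g_i:Y\to Q_i$ $(i\in A)$ such that
\[
g_i(x_i)\neq0\qquad\text{and}\qquad g_i(x_k)=0\ \text{ for }k\prec i .
\]
We call $(x_i,g_i)_{i\in A}$ a \emph{triangular system}. It always has
an initial segment of order type $|A|$.

\begin{lemma}\label{occurs}
Let $A\subseteq I$.
\begin{enumerate}
\item If $A$ occurs in a subfactor of $Y$, then every subset of $A$
occurs in $Y$.
\item If $Y$ and $\bigoplus_AQ_i$ are submodules of the same module and
$Y\cap Q_i\neq0$ for all $i\in A$, then $A$ occurs in $Y$.
\item Let $(Y_\xi)$ be a continuous well-ordered ascending chain of
submodules from $0$ to $Y$. Then $A$ occurs in $Y$ if and only if
$A=\bigcup_\xi A_\xi$, where $A_\xi$ occurs in $Y_{\xi+1}/Y_\xi$.
\item If $A$ occurs in an $\aleph$-generated module and $|A|>\aleph$ is
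regular, then a subset of $A$ of cardinality $|A|$ occurs in a finitely
generated submodule of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Elements lift from quotients, and maps into $Q_i$ extend from
submodules. This gives (1). For (2), take $0\neq x_i\in Y\cap Q_i$ and
extend the projections of $\bigoplus_AQ_i$.

(3) Given the $A_\xi$, make them disjoint, lift their triangular systems
to $Y$, and concatenate them in the order of the $\xi$. Conversely, let
$(x_i,g_i)_A$ be a triangular system in $Y$ and put
$V_i=\sum_{k\preceq i}x_kR$. By continuity, for each $i$ there is a
unique $\xi$ with $g_i(V_i\cap Y_\xi)=0$ and
$g_i(V_i\cap Y_{\xi+1})\neq0$. Put $i$ in $A_\xi$, and choose
$y_i\in V_i\cap Y_{\xi+1}$ with $g_i(y_i)\neq0$. Then $g_i$ induces a
map on the image of $V_i\cap Y_{\xi+1}$ in $Y_{\xi+1}/Y_\xi$, which we
extend to $Y_{\xi+1}/Y_\xi$. These maps and the classes of the $y_i$,
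$i\in A_\xi$, form a triangular system.

(4) The module is the union of at most $\aleph$ finitely generated
submodules, and one of them contains $|A|$ of the $x_i$. That submodule
is a subfactor of $N^m$ for some finitely generated $N\subseteq P$. Now
apply (1) and (3).
\end{proof}

We say that $A\subseteq I$ is \emph{separated} in $Y$ if $Y$ contains a
direct sum $\bigoplus_{i\in A}B_i$ with $\Hom(B_i,Q_i)\neq0$ for all
$i\in A$. Such a set occurs in $Y$. The next lemma is a relative form,
for hereditary modules, of the theorems of Erd\H{o}s--Tarski \cite{ET}
and Dauns--Fuchs \cite{DF} on singular cardinals.

\begin{lemma}\label{attain}
Let $\lambda=|I|$ be uncountable. Suppose that, for every regular
$\nu\leq\lambda$, some subset of $I$ of cardinality $\nu$ occurs in $P$.
Then some subset of cardinality $\lambda$ is separated in $P$.
\end{lemma}

\begin{proof}
By a matching for a direct sum $\bigoplus_JY_j$ we mean an injective
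function $\tau:A\to J$, with $A\subseteq I$, such that
$\Hom(Y_{\tau(i)},Q_i)\neq0$ for all $i\in A$. Its domain is separated
in the direct sum. Maximal matchings exist, and they satisfy
$\Hom(Y_j,Q_i)=0$ whenever $i\notin A$ and $j\notin\tau(A)$.

We first claim that if a set of regular uncountable cardinality $\nu$
occurs in $Y\subseteq P$, then a set of cardinality $\nu$ is separated
in $Y$. Take a triangular system $(x_i,g_i)$ of order type $\nu$ in $Y$,
and write $V=\sum x_iR$ as a direct sum of finitely generated modules
$V_j$. Suppose that a maximal matching $\tau$ for this sum has a domain
$A$ with $|A|<\nu$. By regularity, all the $g_i$ from some point on
vanish on $\bigoplus_{\tau(A)}V_j$. If such an $i$ is not in $A$, then
$g_i$ vanishes on $V$, which is absurd. This proves the claim, and with
it the lemma for regular $\lambda$.

Let $\lambda$ be singular, and let $(\lambda_\xi)_{\xi<\cof(\lambda)}$
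be infinite cardinals below $\lambda$ with supremum $\lambda$. For
$Y\subseteq P$, let $c(Y)$ be the supremum of the cardinalities of the
sets that occur in $Y$. By the claim, we are done if we find independent
submodules $Y_\xi$ of $P$ with $c(Y_\xi)>\lambda_\xi$.

Let $L$ be the sum of all $Y\subseteq P$ with $c(Y)<\lambda$. Suppose
first that $c(L)<\lambda$. Choose a regular $\nu$ with
$c(L)+\cof(\lambda)<\nu<\lambda$, and a direct sum
$\bigoplus B_i\subseteq P$ that separates a set of cardinality $\nu$. At
most $c(L)$ of the $B_i$ lie in $L$. The others have $c(B_i)=\lambda$,
so we can choose the $Y_\xi$ among them.

Suppose now that $c(L)=\lambda$, and write $L=\bigoplus L_j$ with each
$L_j$ finitely generated. Then $c(L_j)<\lambda$ by Lemma \ref{occurs}.
Let $\rho=\sup c(L_j)$. If $\rho=\lambda$, we can choose the $Y_\xi$
among the $L_j$. If $\rho<\lambda$, let $A$ be the domain of a maximal
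matching for $\bigoplus L_j$. Lemma \ref{occurs}(3) gives
$\lambda=c(L)\leq|A|+|A|\cdot\rho$, so $|A|=\lambda$.
\end{proof}

The following lemma and its proof are a variant of the
Erd\H{o}s--Kaplansky theorem \cite[Chapter IX]{Ja}. Note that the size
of the division ring plays no role.

\begin{lemma}\label{EK}
Let $V_m$ $(m<\omega)$ be vector spaces over a division ring, and let
$\Gamma_m\subseteq V_m$ be subsets of the same infinite cardinality
$\chi$. Then $\prod\Gamma_m$ contains $\chi$ linearly independent
vectors of $\prod V_m$.
\end{lemma}

\begin{proof}
We construct $v_\alpha\in\prod\Gamma_m$ $(\alpha<\chi)$ so that, for all
finite $F\subseteq\chi$ and $Z\subseteq\omega$ with $|F|=|Z|$, the
restrictions $v_\beta|_Z$ $(\beta\in F)$ are independent. Suppose that
the $v_\beta$ with $\beta<\alpha$ and the coordinates
$v_\alpha(0),\dots,v_\alpha(m-1)$ have been chosen. Take
$F\subseteq\alpha$ and $Z\subseteq\{0,\dots,m-1\}$ with $|F|=|Z|$,
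possibly empty. At most one linear combination $v$ of the $v_\beta$,
$\beta\in F$, agrees with $v_\alpha$ on $Z$. If it exists, we require
$v_\alpha(m)\neq v(m)$. This secures the condition for
$F\cup\{\alpha\}$ and $Z\cup\{m\}$. Fewer than $\chi$ values are
excluded in all, so $v_\alpha(m)$ can be chosen in $\Gamma_m$.
\end{proof}

Let $\langle Y,Y'\rangle$ denote $\Hom(Y,Y')$ modulo the maps with
essential kernel. For injective modules these are the morphism groups of
the spectral category of Gabriel and Oberst \cite{GO}. If $Y$ is
injective, then $\Delta(Y)=\langle Y,Y\rangle$ is the quotient of
$\End(Y)$ by its Jacobson radical. It is a division ring when $Y$ is
uniform, and it is semisimple artinian when $\Gdim(Y)$ is finite. We
define the \emph{weight} of a non-zero injective module $Q$ by
\[
w(Q)=\min\{\,|\Hom(Y,Q)| : 0\neq Y\subseteq Q\,\}\geq2 .
\]

All our bounds rest on the next theorem.

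\begin{theorem}\label{key}
Let $E$ be an injective module with a subfactor $\bigoplus_IQ_i$, where
the $Q_i$ are non-zero injective modules and $\kappa=|I|$ is infinite.
Assume that $I$ occurs in a finitely generated module, and put
\[
\chi=\min\Big\{\prod_{i\in A}w(Q_i) : A\subseteq I,\ |A|=\kappa\Big\}
\geq2^\kappa .
\]
Then there is a uniform module $X$ such that $X^{(\chi)}$ embeds both in
a quotient of $E$ and in $(E^{(\omega)})^*$.
\end{theorem}

\begin{proof}
Call a module \emph{thick} if a subset of $I$ of cardinality $\kappa$
occurs in it, and \emph{thin} otherwise. By Lemma \ref{occurs}, thin
modules are closed under subfactors and extensions.

\smallskip
\emph{Step 1: the module $X$.} The set $I$ occurs in a finitely
generated submodule $N$ of some $P^m$. Take a triangular system
$(x_i,g_i)$ of order type $\kappa$ in $N$, and put $L=\sum x_iR$. Call a
submodule $B\subseteq N$ \emph{ample} if $L/(L\cap B)$ is thin. Then $N$
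is ample, and so is the intersection of two ample submodules. A finitely
generated submodule of $L$ is killed by all the $g_i$ from some point
on, so it is not ample.

By Zorn's lemma there is a submodule $K$ with $L\subseteq K\subseteq N$
that is maximal among those containing no finitely generated ample
submodule. Clearly $K\neq N$. If $K_1$ and $K_2$ properly contain $K$,
then they contain finitely generated ample submodules $B_1$ and $B_2$.
The submodule $B_1\cap B_2$ is ample, and it is finitely generated by
Lemma \ref{basic}(1). Hence $K_1\cap K_2\neq K$. So $X=N/K$ is uniform.

\smallskip
\emph{Step 2: a decomposition of $K$.} Write $K=\bigoplus_JC_j$ with
each $C_j$ finitely generated. For $Z\subseteq J$, let $p_Z$ be the
projection onto $C_Z=\bigoplus_ZC_j$. We claim that there are pairwise
disjoint sets $Z_n\subseteq J$ $(n<\omega)$ such that every
$L_n=p_{Z_n}(L)$ is thick.

This is clear if $F=\{j: p_{\{j\}}(L)\text{ is thick}\}$ is infinite.
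Suppose that $F$ is finite. Then $C_F$ is not ample, so
$Y=p_{J\setminus F}(L)\cong L/(L\cap C_F)$ is thick. Well-order
$J\setminus F$ and filter $Y$ by its intersections with the initial
partial sums. The $j$-th factor is isomorphic to
\[
Y_j=p_{\{j\}}\Big(Y\cap\bigoplus_{l\leq j}C_l\Big)\subseteq p_{\{j\}}(L),
\]
so it is thin. By Lemma \ref{occurs}(3) there are disjoint sets
$S_j\subseteq I$ such that $S_j$ occurs in $Y_j$, $|S_j|<\kappa$ and
$\sum|S_j|=\kappa$.

We can find disjoint $Z_n\subseteq J\setminus F$ with
$\sum_{j\in Z_n}|S_j|=\kappa$ for every $n$. Indeed, if $\kappa$ of the
$S_j$ are non-empty, we divide their indices into $\aleph_0$ sets of
cardinality $\kappa$. Otherwise there is a strictly increasing sequence
of values $|S_j|$ with supremum $\kappa$, and we divide it into
$\aleph_0$ cofinal subsequences. Filter $p_{Z_n}(L)=p_{Z_n}(Y)$ in the
same way as $Y$. For $j\in Z_n$ the $j$-th factor contains $Y_j$. Hence
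$\bigcup_{Z_n}S_j$ occurs in $p_{Z_n}(L)$, and the claim follows.

Choose $A_n\subseteq I$ of cardinality $\kappa$ occurring in $L_n$. By
picking new elements one at a time, in $\kappa$ steps, we may shrink the
$A_n$ to pairwise disjoint sets of cardinality $\kappa$. Let $E_n$ be
the injective hull of $\bigoplus_{A_n}Q_i$, and put
$W=\bigoplus_{n<\omega}E_n$. By Lemma \ref{basic}(3), $\widehat W$ and
all the $E_n$ are quotients of $E$.

\smallskip
\emph{Step 3: many maps into $E_n$.} Fix $n$. We construct maps
$f_{n,\alpha}:C_{Z_n}\to E_n$ $(\alpha<\chi)$ such that
\begin{equation}\label{differences}
(f_{n,\alpha}-f_{n,\beta})(L_n)\text{ is thick whenever }
\alpha\neq\beta .
\end{equation}
Let $(y_i,h_i)_{i\in A_n}$ be a triangular system in $L_n$, and put
$V_i=\sum_{k\preceq i}y_kR$. Choose recursively injective hulls
$H_i\subseteq E_n$ of $\bigoplus_{k\prec i}Q_k$ such that
$H_k\oplus Q_k\subseteq H_i$ for $k\prec i$. Let $q_i:E_n\to Q_i$ extend
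the projection $H_i\oplus Q_i\to Q_i$.

Given $a=(a_i)\in\prod_{A_n}\Hom(h_i(y_i)R,Q_i)$, we define compatible
maps $V_i\to H_i\oplus Q_i$ by recursion. The map already defined on
$\sum_{k\prec i}V_k$ has its values in $H_i$. We extend it to a map
$V_i\to H_i$ and add $a_ih_i|_{V_i}$. Finally we extend the union of
these maps to $f_a:C_{Z_n}\to E_n$. By construction,
$q_if_a(y_k)=a_ih_i(y_k)$ for $k\preceq i$. Therefore the pairs
$((f_a-f_b)(y_i),q_i)$ with $a_i\neq b_i$ form a triangular system in
$(f_a-f_b)(L_n)$.

It remains to find $\chi$ families $a$, any two of which differ in
$\kappa$ places. Divide $A_n$ into $\kappa$ sets of cardinality
$\kappa$. Over each of them, list $\chi$ distinct elements of the
corresponding partial product, as the definition of $\chi$ allows. For
each $\alpha<\chi$, glue together the $\alpha$-th members of all the
lists. This proves \eqref{differences}.

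\smallskip
\emph{Step 4: the multiplicity of $X$.} Let $D$ be the division ring
$\Delta(\widehat X)$. For an injective module $Y$, the group
$\langle\widehat X,Y\rangle$ is a right $D$-vector space, whose non-zero
elements are the classes of the monomorphisms. Maps with linearly
independent classes have independent images. Indeed, suppose that
$u_1,\dots,u_r$ are monomorphisms with independent images, and that
$u(\widehat X)$ meets their sum. Then $u=\sum u_kd_k$ on a non-zero
submodule of $\widehat X$, and the $d_k$ extend to endomorphisms of
$\widehat X$. So the class of $u$ depends on those of the $u_k$. Since
$W^*$ is a quotient of $E$, it now suffices to show that
$\langle\widehat X,W^*\rangle$ and
$\langle\widehat X,(E^{(\omega)})^*\rangle$ have dimension at least
$\chi$.

A map $\varphi:K\to Y$ into any module $Y$ extends to
$\tilde\varphi:N\to\widehat Y$. This induces a map $X\to Y^*$, and hence
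a class $[\varphi]\in\langle\widehat X,Y^*\rangle$. Two choices of
$\tilde\varphi$ differ by a map $X\to\widehat Y$, and such a map sends a
non-zero submodule of $X$ into $Y$. So $[\varphi]$ is well defined, and
it is additive in $\varphi$. A map $t:Y\to Y'$, once extended to the
hulls, induces a $D$-linear map
$\langle\widehat X,Y^*\rangle\to\langle\widehat X,(Y')^*\rangle$ that
sends $[\varphi]$ to $[t\varphi]$.

Divide $\omega$ into infinite sets $\Omega_m$ $(m<\omega)$, and put
$W_m=\bigoplus_{n\in\Omega_m}E_n$. Suppose that
$\varphi=(\varphi_n):K\to W_m$ has $[\varphi]=0$. Then
$\tilde\varphi^{-1}(W_m)$ properly contains $K$, so it contains a
finitely generated ample submodule $B$. As $\tilde\varphi(B)$ lies in a
finite sum of the $E_n$, almost all the $\varphi_n$ vanish on $L\cap B$.
Thus $\varphi_n(L)$ is thin for almost all $n\in\Omega_m$.

Since the $Z_n$ are disjoint, we can define maps
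\[
\varphi_{m,\alpha}=(f_{n,\alpha}\,p_{Z_n})_{n\in\Omega_m}:K\to W_m .
\]
By \eqref{differences} and the preceding paragraph, the classes
$[\varphi_{m,\alpha}]$ $(\alpha<\chi)$ are distinct for each $m$. Again
because the $Z_n$ are disjoint, every function $s:\omega\to\chi$ gives a
map $\psi_s=(\varphi_{m,s(m)})_m$ from $K$ into the direct sum $W$. The
projections $W\to W_m$ induce a linear map
\[
\langle\widehat X,W^*\rangle\longrightarrow
\prod_{m<\omega}\langle\widehat X,W_m^*\rangle,
\qquad [\psi_s]\longmapsto([\varphi_{m,s(m)}])_m .
\]
By Lemma \ref{EK}, $\chi$ of the classes $[\psi_s]$ are linearly
independent.

Finally, there is an epimorphism $t:E^{(\omega)}\to W$. As $K$ is
projective, $\psi_s=t\psi'_s$ for some $\psi'_s:K\to E^{(\omega)}$. So
$\chi$ of the classes $[\psi'_s]$ are linearly independent as well.
\end{proof}

The module $(E^{(\omega)})^*$ does not depend on the family $(Q_i)$, and
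the submodules that we have found in it are uniform. These two facts
allow us to deal with inaccessible cardinals in the next proof.

\begin{theorem}\label{bound}
Let $P$ be a finitely generated hereditary module and $E$ an
$\aleph$-generated injective module in $\sigma[P]$. Then every quotient
of $E$ has Goldie dimension at most $\aleph$.
\end{theorem}

\begin{proof}
Suppose that $\aleph^+$ is attained in a quotient of $E$. This quotient
then contains a direct sum of $\aleph^+$ non-zero injective modules. By
parts (2) and (4) of Lemma \ref{occurs} and Theorem \ref{key}, $E$ has a
subfactor $X^{(\aleph^+)}$ with $X\neq0$. Hence it has a subfactor
$T^{(\aleph^+)}$ with $T$ simple. The injective hull $U$ of
$T^{(\aleph^+)}$ is a quotient of $E$, so it is $\aleph$-generated. The
hull of $U^{(\omega)}$ is isomorphic to $U$. Thus $U'=(U^{(\omega)})^*$
is a quotient of $U$.

Let $(Q_i)_{i\in I}$ be a maximal independent family of uniform
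injective submodules of $U'$, and put $\lambda=|I|$. Every uniform
submodule of $U'$ meets a finite sum of the $Q_i$, and each such sum has
finite Goldie dimension. Therefore an infinite independent family of
uniform submodules of $U'$ has at most $\lambda$ members.

Lemma \ref{occurs} and Theorem \ref{key}, applied to
$\widehat T^{(\aleph^+)}\subseteq U$, now show that $\lambda>\aleph$.
The set $I$ occurs in the $\aleph$-generated module $U'$. By Lemmas
\ref{occurs}(4) and \ref{attain}, some $A\subseteq I$ of cardinality
$\lambda$ occurs in $P$. But $P$ is finitely generated and
$\bigoplus_AQ_i$ is a subfactor of $U$. So Theorem \ref{key} gives
$2^\lambda$ independent uniform submodules of $U'$, a contradiction.
\end{proof}

We next work out what the conclusion of Theorem \ref{bound} implies for
finitely generated modules. Here $P$ need not be finitely generated.

\begin{proposition}\label{size}
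Let $E$ be an injective module all of whose quotients have Goldie
dimension at most $\aleph$, and let $M$ be a finitely generated
subfactor of $E$. Then:
\begin{enumerate}
\item $2^\kappa\leq\aleph$ for every cardinal $\kappa$ attained in $M$;
\item $\Delta(\widehat M)$ is the direct product of a semisimple
artinian ring and a ring of cardinality at most $\aleph$ (either factor
may be zero).
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bigoplus_IQ_i\subseteq\widehat M$ be any direct sum of non-zero
injective modules, and put $w_i=w(Q_i)$. The set $I$ occurs in $M$ by
Lemma \ref{occurs}(2), and $\widehat M$ is a quotient of $E$. So Theorem
\ref{key} shows:
\begin{itemize}
\item[$(*)$] Every infinite $A\subseteq I$ has a subset $A'$ with
$|A'|=|A|$ and $\prod_{A'}w_i\leq\aleph$.
\end{itemize}
As $w_i\geq2$, this proves (1).

Call $A\subseteq I$ \emph{heavy} if $\prod_{A\setminus F}w_i>\aleph$ for
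every finite $F$. We claim that there are no heavy sets. Note that if a
union of two sets is heavy, then so is one of them. If the claim fails,
choose a heavy $A$ with $\lambda=\sup_Aw_i$ least and, subject to this,
with $\kappa=|A|$ least. Then $\kappa$ is infinite and
$\lambda^\kappa>\aleph\geq2^\kappa$, so $\lambda>\kappa$. For
$\mu<\lambda$, the set $\{i\in A:w_i>\mu\}$ is heavy and so has
cardinality $\kappa$. By $(*)$ we get $\mu^\kappa\leq\aleph$, and hence
$\mu^\kappa<\lambda$. Also by $(*)$, the set $\{i\in A:w_i=\lambda\}$
has fewer than $\kappa$ elements. It is therefore not heavy, and we may
remove it from $A$. The supremum is still $\lambda$, so $\lambda$ is a
limit cardinal with $\theta=\cof(\lambda)\leq\kappa$. It follows that
$\lambda^\theta=\lambda^\kappa$ \cite[Theorem 5.20]{Je}. Choose in $A$ a
sequence of length $\theta$ along which the $w_i$ increase strictly to
$\lambda$. Each of its subsequences of length $\theta$ has product
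$\lambda^\theta>\aleph$ \cite[Lemma 5.9]{Je}. This contradicts $(*)$ and
proves the claim.

We now choose a suitable direct sum. Call a non-zero injective module
$G$ \emph{homogeneous} if $|\Delta(G')|=|\Delta(G)|$ for each non-zero
direct summand $G'$. Since $\Delta(G')$ is always a corner of
$\Delta(G)$, every non-zero injective module has a homogeneous summand.
If $G$ is homogeneous and $0\neq Y\subseteq G$, then
$|\Hom(Y,\widehat Y)|\geq|\Delta(\widehat Y)|=|\Delta(G)|$. So every
non-zero summand of $G$ has weight at least $|\Delta(G)|$.

Let $(G_t)$ be a maximal family of homogeneous summands of $\widehat M$
no two of which have isomorphic non-zero submodules, and put
$d_t=|\Delta(G_t)|$. Every non-zero summand of $\widehat M$ has a
non-zero summand that embeds in some $G_t$. Hence there is an essential
direct sum $\bigoplus_IQ_i\subseteq\widehat M$, with $I$ the disjoint
union of sets $I_t$, such that $Q_i$ is isomorphic to a non-zero summand
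of $G_t$ for $i\in I_t$. The group $\langle Q_i,Q_k\rangle$ has at most
$d_t$ elements if $i,k\in I_t$, and it is zero if $i$ and $k$ lie in
different sets $I_t$.

For $A\subseteq I$, let $E_A\subseteq\widehat M$ be a hull of
$\bigoplus_AQ_i$. By extending the projections to maps $E_B\to Q_k$, we
obtain a homomorphism
\begin{equation}\label{matrix}
\langle E_A,E_B\rangle\longrightarrow
\prod_{(i,k)\in A\times B}\langle Q_i,Q_k\rangle .
\end{equation}
It is injective. Indeed, if the kernel of $f:E_A\to E_B$ is not
essential, then $f$ is injective on a non-zero submodule $Y$ of some
$Q_i$. We may shrink $Y$ so that $f(Y)$ lies in a finite sum of the
$Q_k$. One of these finitely many components of $f|_Y$ then has
non-essential kernel.

Let $F$ be the union of the $I_t$ with $d_t>\aleph$. By $(*)$, the set
$F$ is finite. Applying $(*)$ to direct sums inside $Q_i$, we see also
that $\Gdim(Q_i)$ is finite for $i\in F$. So $\Delta(E_F)$ is semisimple
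artinian. We have $\widehat M=E_F\oplus E_{I\setminus F}$, and
\eqref{matrix} gives
\[
\Delta(\widehat M)\cong\Delta(E_F)\times\Delta(E_{I\setminus F}),
\qquad
|\Delta(E_{I\setminus F})|\leq\prod_{d_t\leq\aleph}d_t^{\,|I_t|^2}.
\]
In the last product, the finite factors contribute at most
$\aleph_0+2^{|I|}\leq\aleph$. Each infinite factor equals
$d_t^{|I_t|}$. Finally $\prod_{d_t\leq\aleph}d_t^{|I_t|}\leq\aleph$,
because $d_t\leq w_i$ for $i\in I_t$ and $I$ is not heavy. This proves
(2).
\end{proof}

Theorem \ref{bound} and Proposition \ref{size} together give our main
result.

\begin{theorem}\label{main}
Let $P$ be a finitely generated hereditary module, $E$ an
$\aleph$-generated injective module in $\sigma[P]$, and $M$ a finitely
generated subfactor of $E$. Then:
\begin{enumerate}
\item $2^\kappa\leq\aleph$ for every cardinal $\kappa$ attained in $M$;
\item modulo its Jacobson radical, $\End(\widehat M)$ is the direct
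product of a semisimple artinian ring and a ring of cardinality at most
$\aleph$.
\end{enumerate}
\end{theorem}

The cases $E=Q(P)$ and $P=R$ of part (1) read as follows.

\begin{corollary}\label{exponential}
Let $M$ be a finitely generated module, and let $\kappa$ be an infinite
cardinal attained in some quotient of $M$.
\begin{enumerate}
\item If $M$ is hereditary, then $\gen(Q(M))\geq2^\kappa$.
\item If $R$ is right hereditary, then $\gen(E(M))\geq2^\kappa$.
\end{enumerate}
\end{corollary}

A right hereditary ring $R$ is right non-singular. Hence $E(R_R)$ is its
maximal right quotient ring $Q$, and $\Delta(Q_R)=\End(Q_R)\cong Q$. In
this case part (2) of Theorem \ref{main} yields an equality.

\begin{corollary}\label{maximal}
The maximal right quotient ring of a right hereditary ring $R$ is a
product $Q'\times Q''$, where $Q'$ is semisimple artinian and either
$Q''=0$ or $\gen(Q''_R)=|Q''|$. In particular, if $R$ is prime and not
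right noetherian, then $\gen(E(R_R))=|E(R_R)|$.
\end{corollary}

\begin{proof}
Among the factorizations $Q=Q'\times Q''$ with $Q'$ semisimple artinian
or zero, choose one with $|Q''|$ least. Suppose that $Q''\neq0$. Then
$Q''\cong\Delta(Q''_R)$ is not semisimple artinian, so $Q''_R$ has
infinite Goldie dimension. It is the injective hull of $eR$, where $e$
is the identity of $Q''$. By Corollary \ref{exponential},
$\aleph=\gen(Q''_R)$ is infinite. Theorem \ref{main}(2) and the
minimality of $|Q''|$ give $|Q''|\leq\aleph$. The reverse inequality is
trivial.

If $R$ is prime, then one of the ideals $Q'\cap R$ and $Q''\cap R$ is
zero, so $Q=Q'$ or $Q=Q''$. In the first case $\Gdim(R_R)$ is finite,
and $R$ is right noetherian by Lemma \ref{basic}(2).
\end{proof}

The last corollary of this section extends \cite[Corollary 17]{DGL}.

\begin{corollary}\label{uniform}
Over a right hereditary ring, every injective module $E$ with
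$\gen(E)<2^{\aleph_0}$ is a direct sum of uniform modules.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the cyclic submodules of $E$ have finite Goldie
dimension. So $E$ has an essential submodule $W=\bigoplus_IQ_i$ with
each $Q_i$ uniform and injective. If $W\neq E$, then Baer's criterion
gives a right ideal $L$ and a map $f:L\to W$ whose image lies in no
finite subsum. Choose $x_n\in L$ and $i_n\in I$ $(n<\omega)$ so that
$i_n$ is in the support of $f(x_n)$ but not in that of $f(x_m)$ for any
$m<n$. Then $\{i_n:n<\omega\}$ occurs in $L$, and hence in $R$. By
Theorem \ref{key}, $2^{\aleph_0}$ is attained in a quotient of $E$. This
contradicts Theorem \ref{bound}.
\end{proof}

\section{Additional results.}

Theorem \ref{main} fails when $P$ is not finitely generated, as Example
\ref{quiver} will show. We prove here that it remains true for $E=Q(P)$.
The extra information in this case is that subfactors of $P$ are also
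subfactors of $E$.

\begin{theorem}\label{general}
Let $P$ be any hereditary module such that $E=Q(P)$ is
$\aleph$-generated. Then every quotient of $E$ has Goldie dimension at
most $\aleph$, and both conclusions of Theorem \ref{main} hold for every
finitely generated subfactor $M$ of $E$.
\end{theorem}

\begin{proof}
By Proposition \ref{size}, only the first statement needs proof. Suppose
that it fails. The opening lines of the proof of Theorem \ref{bound} do
not use finite generation of $P$, and they give a simple module $T$ such
that $T^{(\aleph^+)}$ is a subfactor of $E$. Write $U_\nu$ for the
injective hull of $T^{(\nu)}$, and put
\[
G=E\Big/\bigcap\{\Ker(f): f\in\Hom(E,\widehat T)\}.
\]
This is an $\aleph$-generated injective module. The maps
$U_\nu\to\widehat T$ separate the elements of $U_\nu$. Hence $U_\nu$ is
a quotient of $G$ whenever $T^{(\nu)}$ is a subfactor of $E$.

Say that an infinite cardinal $\nu$ is \emph{reached} if $G$ has a
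submodule $Y$ with $\gen(Y)\geq\nu$. Let $\gamma$ be the supremum of the
reached cardinals. An infinite cardinal attained in a quotient of $G$ is
reached, so $\gamma>\aleph$.

We first show that if $\nu>\aleph$ is regular and reached, then
$T^{(\nu)}$ is a subfactor of $P$. Choose $y_\alpha\in G$ $(\alpha<\nu)$
with $y_\alpha\notin G_\alpha=\sum_{\beta<\alpha}y_\beta R$. Together
with the projections $G\to G/G_\alpha$, these elements form a triangular
system for the family $(G/G_\alpha)_{\alpha<\nu}$. By Lemmas
\ref{occurs}(4) and \ref{attain}, $P$ contains a direct sum of $\nu$
submodules $B$, each with a non-zero map to a quotient of $G$. Such a
map lifts to $G$, so $\Hom(B,\widehat T)\neq0$. Thus $T$ is a subfactor
of each $B$, as required.

Next we show that every regular $\nu\leq\gamma$ is reached. This is
clear unless $\nu=\gamma$ is weakly inaccessible. In that case, write
$G$ as a union of at most $\aleph$ finitely generated submodules. For
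each successor cardinal $\mu$ with $\aleph<\mu<\gamma$, the module
$T^{(\mu)}$ is a subfactor of $P$. It is therefore a subfactor of $G$,
and so of one of these submodules. As $\gamma$ is regular, a single one
of them, say $M$, serves for unboundedly many $\mu<\gamma$. Choose a
finitely generated $N\subseteq P$ with $M\in\sigma[N]$. The largest
submodule $Y$ of $G$ that belongs to $\sigma[N]$ contains $M$ and is
injective in $\sigma[N]$. Theorem \ref{bound}, applied to $N$, gives
$\gen(Y)\geq\gamma$.

We can now apply Lemma \ref{attain} to the family consisting of $\gamma$
copies of $\widehat T$. It shows that $T^{(\gamma)}$ is a subfactor of
$P$, so $U_\gamma$ is a quotient of $G$. Let $\kappa$ be the regular
cardinal $\max\{\aleph^+,\cof(\gamma)\}\leq\gamma$. Then $U_\gamma$
contains a direct sum of $\kappa$ copies of itself. By Lemma
\ref{occurs}, we may assume that the index set of this sum occurs in a
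finitely generated module. Moreover $w(U_\gamma)\geq\gamma$, because
each non-zero submodule of $U_\gamma$ contains a copy of $T$. By Theorem
\ref{key}, $\gamma^\kappa$ is attained in a quotient of $G$. But
$\gamma^\kappa>\gamma$ by K\"onig's theorem, contrary to the definition
of $\gamma$.
\end{proof}

The case $\aleph=\aleph_0$ of the next corollary answers the question
from \cite{DGL} mentioned in the Introduction.

\begin{corollary}\label{noetherian}
Let $P$ be a hereditary module whose quasi-injective hull is
$\aleph$-generated, where $\aleph<2^{\aleph_0}$. Then $P$ is a direct
sum of at most $\aleph$ noetherian modules.
\end{corollary}

\begin{proof}
Write $P$ as a direct sum of non-zero finitely generated modules $P_j$.
By Theorem \ref{general}, there are at most $\aleph$ of them and each
has finite Goldie dimension. By Lemma \ref{basic}(2), every submodule of
$P_j$ is then finitely generated.
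\end{proof}

\section{Final remarks.}

We first show that the inequality $2^\kappa\leq\aleph$ cannot be
improved for any pair of infinite cardinals.

\begin{example}\label{sharp}
Let $\kappa$ be infinite and $\aleph\geq2^\kappa$. Let $B$ be the
subring of $\mathbb F_2^{\,\kappa}$ generated by $1$ and
$\mathbb F_2^{(\kappa)}$. An ideal of $B$ either lies in the projective
semisimple module $\mathbb F_2^{(\kappa)}$ or is generated by an
idempotent. So $B$ is hereditary, and its Goldie dimension $\kappa$ is
attained. Its injective hull $\mathbb F_2^{\,\kappa}$ needs exactly
$2^\kappa$ generators, since $|B|=\kappa$. If $k$ is a field of
cardinality $\aleph$, then $k(x)$ needs exactly $\aleph$ generators over
$k[x]$. Thus $R=B\times k[x]$ is a commutative hereditary ring with
$\Gdim(R)=\kappa$ and $\gen(E(R))=\aleph$. For $\kappa=\aleph_0$, the
ring $B$ also shows that the bound $2^{\aleph_0}$ in Corollaries
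\ref{uniform} and \ref{noetherian} is sharp.
\end{example}

Theorem \ref{main} assumes that $P$ is finitely generated, and Theorem
\ref{general} that $E=Q(P)$. One cannot drop both assumptions.

\begin{example}\label{quiver}
Consider the quiver with vertices $n<\omega$ and with a set $\Gamma_n$
of $\beth_n$ arrows from $n+1$ to $n$. Let $R$ be its path algebra over
$\mathbb F_2$ with an identity adjoined, and let $P=\bigoplus e_nR$,
where the $e_n$ are the trivial paths. Then $P$ is hereditary, and
$\sigma[P]$ is the category of representations of the quiver. Define a
representation $E$ by $E_0=\mathbb F_2^{(\omega)}$ and
$E_{n+1}=E_n^{\Gamma_n}$, the arrows acting as the coordinate
projections. Since $\Hom(Y,E)\cong\Hom_{\mathbb F_2}(Y_0,E_0)$, it is
injective. We have $|E_n|=\beth_n$, and a surjection $\Gamma_n\to E_n$
is an element $x_n\in E_{n+1}$ with $E_n\subseteq x_nR$. So $E$ is
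countably generated, although $x_0R$ has infinite Goldie dimension.
\end{example}

By \cite{DF}, Corollary \ref{exponential}(1) gives
$\gen(Q(P))\geq2^{\Gdim(P)}$ for a finitely generated hereditary $P$
whenever $\Gdim(P)$ is infinite and not weakly inaccessible. In the
presence of suitable trees, this exception is needed even for the strict
inequality $\gen(Q(P))>\Gdim(P)$.

\begin{example}\label{suslin}
Let $\lambda$ be strongly inaccessible, and let $S$ be a normal
$\lambda$-Suslin tree with root $r$. Under $V=L$ such a tree exists if
$\lambda$ is not weakly compact \cite{Jn}. The tree has $\lambda$ nodes.
It has antichains of every cardinality below $\lambda$, but none of
cardinality $\lambda$. Let $R$ be the $\mathbb F_2$-algebra spanned by
$1$ and the matrix units $e_{st}$ with $s\leq t$ in $S$, and let
$P=e_{rr}R$. The submodules of $P$ are the sums
$\bigoplus_{t\in A}e_{rt}R$ with $A$ an antichain, and
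$e_{rt}R\cong e_{tt}R$. So $P$ is cyclic and hereditary, and
$\Gdim(P)=\lambda$.

As $P$ is non-singular, a map $f:P\to Q(P)$ is determined by its
restriction $f^{-1}(P)\to P$. There are at most
$\lambda^{<\lambda}=\lambda$ such restrictions, and $Q(P)$ is the sum of
the cyclic modules $f(P)$. Together with Theorem \ref{bound}, this gives
$\gen(Q(P))=\lambda=\Gdim(P)$.
\end{example}

In Corollary \ref{exponential}(2), the injective hull cannot be replaced
by the quasi-injective hull. Indeed, $\mathbb F_2^{\,\kappa}$ is a
cyclic quasi-injective module over any free algebra that maps onto it,
and free algebras are hereditary.

Finally, Theorem \ref{main}(2) bounds the cardinality of a ring of
endomorphisms, and not that of the module itself. For $M=R$ the two
agree, and Corollary \ref{maximal} answers the following question
positively. We have not been able to settle it in general.

\begin{question}
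Let $M$ be a finitely generated module over a right hereditary ring, and
suppose that $E(M)$ is $\aleph$-generated. Is $E(M)$ the direct sum of a
module of finite Goldie dimension and a module of cardinality at most
$\aleph$?
\end{question}

\end{document}
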